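\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The supnorm dimension of a finite metric space]{The supnorm dimension of a finite metric space:\\ saving $(\log n)^{1/2-o(1)}$ coordinates in Fr\'echet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metric space with $n$ points embeds isometrically into $\ell_\infty^m$, with $m\le n-c\sqrt{\log n}/(\log\log n)^{7/2}$. Fr\'echet's theorem gives $m=n-1$. Petrov, Stolyarov, and Zatitskiy showed, using hypergraph Ramsey theory, that the saving $n-m$ tends to infinity, while a theorem of R\"odl and Ruci\'nski shows that it is $O(\log n)$ in the worst case.

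The proof rests on a dichotomy. A large metric space either contains an approximate blowup of a three-point space, or supports a long adaptively chosen sequence that obeys certain four-point inequalities. In the first case we save a constant fraction of the coordinates on a subspace. In the second, we use optimal transport and a random forest to save at least a constant times $s/(\log s)^3$ coordinates from a sequence of length $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{The supnorm dimension of a metric space}

This paper concerns the number of coordinates needed to realize an arbitrary distance matrix exactly in the supnorm. Throughout, $(X,d)$ is a finite metric space and $\ell_\infty^m=(\R^m,\|\cdot\|_\infty)$.

\subsection{Motivations}

In their work on the blowup-polynomial, Choudhury and Khare \cite{CK} determine which blowups of a finite metric space are Euclidean. Very few are. They contrast this with Fr\'echet's theorem \cite{Frechet}, by which every finite metric space, blown up or not, lies in some $\ell_\infty^m$. How small $m$ can be taken is an old problem; see Witsenhausen \cite{Wits} and Ball \cite{Ball}.

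\begin{definition}
Let $m(X)$ be the least $m$ such that $X$ embeds isometrically into $\ell_\infty^m$. The \emph{saving} of $X$ is $\alpha(X):=|X|-m(X)$, and $\alpha(n)$ is the least saving of a metric space with $n$ points.
\end{definition}

The published bounds on $\alpha(n)$ are far apart.
\begin{itemize}
\item From below, Fr\'echet's theorem says that $\alpha(n)\ge1$, and Wolfe \cite{Wolfe} proved $\alpha(n)\ge2$ for $n\ge4$. Petrov, Stolyarov, and Zatitskiy \cite{PSZ} proved $\alpha(n)\to\infty$. Their argument applies Ramsey's theorem to quadruples, so the growth it gives is that of an iterated logarithm.
\item From above, Ball \cite{Ball} used graphs to prove $\alpha(n)=O(n^{3/4})$. Given a graph, put $d=2$ on its edges and $d=1$ on its non-edges. The edges whose length is realized by any one coordinate form a complete bipartite subgraph. R\"odl and Ruci\'nski \cite{RR} found graphs whose edges cannot be covered by $n-C\log n$ such subgraphs, so $\alpha(n)=O(\log n)$.
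\end{itemize}
For covering graphs, the order $\log n$ is correct, by a theorem of Tuza \cite{Tuza}. General metrics pose an additional difficulty. If the distances are rationally independent, then a coordinate realizes at most $n-1$ of them.

\subsection{The main result}

\begin{utheorem}\label{TA}
There is an absolute constant $c>0$ such that for all $n\ge 16$,
\[
\alpha(n)\ \ge\ c\,\frac{\sqrt{\log n}}{(\log\log n)^{7/2}}.
\]
\end{utheorem}

Thus $(\log n)^{1/2-o(1)}\le\alpha(n)\le O(\log n)$. We do not determine the exact order of $\alpha(n)$. Theorem~\ref{TA} follows from the three results below. The first two save a linear or nearly linear number of coordinates on special configurations, and the third finds one of these configurations in every large space.

\subsection{Approximate blowups}

In a blowup, the distance between copies of two different points depends only on those points. Such exact structure need not occur in a general metric space, so we use a much weaker notion. Fix $\lambda:=10^{-3}$.

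\begin{definition}
A \emph{potential} on $R\subseteq X$ is a function $\beta:R\to\R$. Write
\[
w(x,y):=d(x,y)-\beta(x)-\beta(y).
\]
A pair of distinct points is \emph{low} if $w(x,y)<0$, and \emph{high} otherwise. Given $\Lambda\ge1$, a nonempty set $Z\subseteq R$ is a \emph{$\Lambda$-cluster} if every $Z'\subseteq Z$ with $|Z'|\ge|Z|/\Lambda$ contains at least $\lambda|Z'|^2$ ordered low pairs.
\end{definition}

\begin{utheorem}\label{TB}
There is an absolute constant $C_1$ with the following property. Let $k\ge2$, and let $Z_1,Z_2,Z_3\subseteq X$ be $k^{C_1k}$-clusters for one potential, not necessarily distinct. Suppose that in at least half of the triples of $Z_1\times Z_2\times Z_3$, all three pairs are high. Then some $5k$ points of $X$ embed isometrically into $\ell_\infty^{4k}$.
\end{utheorem}

\subsection{Steerable sequences}

For $a,z,x\in X$, write
\[
h_{a,z}(x):=d(a,x)-d(z,x).
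\]

\begin{definition}\label{Dsteer}
The space $X$ is \emph{$s$-steerable} if there is a procedure that chooses $s$ distinct points of $X$, one at a time, as follows. Before each step but the first, it is handed a probability measure $\mu$ on the points already chosen; this measure may depend on all previous output. It returns a new point $a$, a linear order $\prec_a$ on the earlier points, and a set $G_a$ of earlier points that is upward closed under $\prec_a$, with $\mu(G_a)\ge1/2$. Whatever measures are supplied, the following must hold for every chosen point $a$:
\begin{enumerate}
\item[(G)] $h_{a,z}(r)\le h_{a,z}(q)$, whenever $q\in G_a$ and $z\ne r$ are chosen after $a$.
\item[(O)] $h_{a,z}(q)\le h_{a,z}(q')$, whenever $q\prec_a q'$ and $z$ is chosen after $a$.
\end{enumerate}
\end{definition}

Written out, (G) is the four-point inequality
\begin{equation}\label{Efour}
d(q,z)+d(a,r)\le d(q,a)+d(z,r).
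\end{equation}

\begin{utheorem}\label{TC}
There is an absolute constant $c>0$ such that if $s\ge2$ and $X$ is $s$-steerable, then $\alpha(X)\ge cs/(\log s)^3$.
\end{utheorem}

\begin{utheorem}\label{TD}
There is an absolute constant $C_2$ such that if $s\ge2$ and $|X|\ge s^{C_2s^2}$, then $\alpha(X)\ge s$ or $X$ is $s$-steerable.
\end{utheorem}

\subsection*{Organization of the paper}

Section~\ref{S2} describes the coordinate functions that we use. Sections~\ref{S3} and~\ref{S4} prove Theorems~\ref{TB} and~\ref{TC}, and are independent of each other. Section~\ref{S5} proves Theorem~\ref{TD} and deduces Theorem~\ref{TA}.

The covering language, the passage to subspaces, and the ``hook'' coordinates below all appear in \cite{PSZ}. We also use the main theorem of that paper, in the form: \emph{there exists $\tau$ with $\alpha(\tau)\ge6$.} Theorem~\ref{TB} is a relative of Nikiforov's theorem on graph blowups \cite{Nik}. Its proof alternates between selecting a point and increasing a density, as does the proof of Nikiforov's theorem by Fox, Wigderson, and Zhou \cite{FWZ}.

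\section{Metric geometry: three kinds of coordinates}\label{S2}

By a \emph{coordinate} we mean a $1$-Lipschitz function $f:X\to\R$. It \emph{covers} a pair $\{x,y\}$ if $|f(x)-f(y)|=d(x,y)$. Thus $m(X)$ is the least number of coordinates that together cover all pairs. If $Y\subseteq X$, then every coordinate on $Y$ extends to one on $X$, and the coordinates $d(x,\cdot)$ for $x\notin Y$ cover all pairs not contained in $Y$. Hence
\begin{equation}\label{Emono}
Y\subseteq X\quad\Longrightarrow\quad\alpha(X)\ge\alpha(Y).
\end{equation}

Given a set $S$ of \emph{centers} and real \emph{offsets} $\theta(x)$, $x\in S$, say that $x\in S$ \emph{wins} a point $t$ if $x$ minimizes $\theta(x)+d(x,t)$. Ties are allowed.

\begin{lemma}\label{Lcoord}\hfill
\begin{enumerate}
\item \emph{(Centers.)} Given centers and offsets, one coordinate covers all pairs $\{x,t\}$ in which $x$ wins $t$.
\item \emph{(Hooks.)} Let $p\ne q$, and let $T,F\subseteq X\setminus\{p,q\}$ be disjoint, with
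\begin{equation}\label{Ehook}
h_{p,r}(t)\le h_{p,r}(q)\qquad\text{for all }t\in T,\ r\in F.
\end{equation}
Then one coordinate covers $\{p,q\}$, all $\{p,t\}$ with $t\in T$, and all $\{q,r\}$ with $r\in F$.
\item \emph{(Transport.)} Let $S,T\subseteq X$ be disjoint, and let $k_x\ge0$, $x\in S$, be integers with sum $|T|$. There exist offsets on $S$ and a map $\sigma:T\to S$, with $|\sigma^{-1}(x)|=k_x$ for all $x$, such that $\sigma(t)$ wins $t$ for all $t\in T$.
\end{enumerate}
\end{lemma}

In the situation of (2), we say that the hook \emph{attaches} $T$ to $p$ and $F$ to $q$.

\begin{proof}
(1) Take $f=\min_{x\in S}(\theta(x)+d(x,\cdot))$. If $x$ wins $t$, then $f(t)=\theta(x)+d(x,t)$ and $f(x)\le\theta(x)$.

(2) Take centers $\{p\}\cup F$, with $\theta(p)=0$ and $\theta(r)=h_{p,r}(q)$. Every center wins $q$, and \eqref{Ehook} says that $p$ wins every $t\in T$.

(3) Minimize $\sum_t d(\sigma(t),t)$ subject to the given fiber sizes. The transportation polytope has integer vertices, so $\sigma$ is also optimal among fractional plans. An optimal dual solution supplies the offsets, by complementary slackness.
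\end{proof}

\section{Density increments: embedding an approximate blowup}\label{S3}

We require one elementary estimate. The \emph{density} of $E$ in $\Omega$ is $|E\cap\Omega|/|\Omega|$.

\begin{lemma}\label{Linc}
Let $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_3$, with empty parts allowed, and let $\omega,\eta,\gamma>0$. Suppose $|\Omega_0|\ge\gamma|\Omega|$, and $E$ has density at least $\omega$ in $\Omega$ but less than $\omega-\eta$ in $\Omega_0$. Then for some $i\ge1$, we have $|\Omega_i|\ge\eta\gamma|\Omega|/3$, and $E$ has density at least $\omega+\eta\gamma/3$ in $\Omega_i$.
\end{lemma}

\begin{proof}
The four numbers $|E\cap\Omega_i|-\omega|\Omega_i|$ have nonnegative sum, and the one with $i=0$ is less than $-\eta\gamma|\Omega|$. So another exceeds $\eta\gamma|\Omega|/3$, which gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Set $\kappa:=12^{-4}/64$ and $\eta:=\kappa/(6k)$. We will repeatedly replace the three clusters by subsets $\cY,\cX,\cB$. There will be $O(k)$ replacements, each retaining a fraction at least $k^{-O(1)}$, with absolute implied constants. Thus for $C_1$ large enough, the cluster property applies throughout: each current set $Z$ contains at least $\lambda|Z|^2$ ordered low pairs. In particular, some point of $Z$ has at least $\lambda|Z|$ low neighbors in $Z$.

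\smallskip\noindent\textit{Step 1: a tripartite graph.}
Name the clusters $\cY,\cX,\cB$ in such a way that at least $1/12$ of the triples $(y,x,b)\in\cY\times\cX\times\cB$ have three high pairs and satisfy
\begin{equation}\label{Echain}
w(x,b)\le w(y,b)\le w(y,x).
\end{equation}
Call these triples valid. By Cauchy--Schwarz, both $(y_0,x,b)$ and $(y,x,b)$ are valid for at least a $12^{-2}$ fraction of the quadruples $(y_0,y,x,b)$. By symmetry, $w(y_0,b)\le w(y,b)$ for at least half of these. So for some fixed $y_0$, at least a $12^{-2}/2$ fraction of all triples are valid and satisfy
\begin{equation}\label{Eref1}
w(x,b)\le w(y_0,b)\le w(y,b).
\end{equation}
Apply the same argument to this set of triples, now duplicating $x$. We obtain a fixed $x_0$ such that at least a $12^{-4}/8=8\kappa$ fraction of all triples are valid and satisfy both \eqref{Eref1} and
\begin{equation}\label{Eref2}
w(y,b)\le w(y,x_0)\le w(y,x).
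\end{equation}

Each of the four inequalities in \eqref{Eref1} and \eqref{Eref2} involves just two of $y,x,b$. Form a tripartite graph on $\cY,\cX,\cB$ by \emph{joining} two points if their pair is high and satisfies the inequalities that involve it. At least an $8\kappa$ fraction of the triples are triangles, and every triangle satisfies \eqref{Echain}.

\smallskip\noindent\textit{Step 2: selecting $2k$ points of $\cY$.}
We maintain a number $\omega\ge3\kappa$ and the following two properties.
\begin{itemize}
\item Every $y\in\cY$ forms a triangle with at least an $\omega$ fraction of $\cX\times\cB$.
\item The selected points are low to one another and to all of $\cY$, and they are joined to all of $\cX$ and $\cB$.
\end{itemize}
To begin, take $\omega=4\kappa$ and retain those $y$ with the first property. They form at least a $4\kappa$ fraction of $\cY$.

In each round, take $y\in\cY$ with at least $\lambda|\cY|$ low neighbors in $\cY$. Adjacency to $y$ cuts $\cX\times\cB$ into four product sets. Let $\Omega_0$ be the one in which both points are joined to $y$; its relative size is at least $\kappa$. For each low neighbor $y'$ of $y$, apply Lemma~\ref{Linc} to the set of pairs that form a triangle with $y'$. Either this set has density at least $\omega-\eta$ in $\Omega_0$, or the lemma supplies one of the other three product sets.

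Replace $\cY$ by the low neighbors having the most frequent of these four outcomes, and replace $\cX\times\cB$ by the corresponding product set. If that set is $\Omega_0$, select $y$ and decrease $\omega$ by $\eta$. Otherwise, select nothing and increase $\omega$ by $\eta\kappa/3$.

Stop after $2k$ selections. The total decrease in $\omega$ is at most $\kappa/3$, and $\omega\le1$ throughout, so there are $O(k)$ rounds. Denote the selected set by $Y$. Since $\cY$ is still nonempty, at least a $3\kappa$ fraction of the pairs in the current $\cX\times\cB$ are joined.

\smallskip\noindent\textit{Step 3: selecting $2k$ points of $\cX$.}
We select $x_1,\dots,x_{2k}$, and at the same time enumerate $Y$ as $y_1,\dots,y_{2k}$. After $i$ selections, the following will hold for some $\omega\ge\kappa$.
\begin{enumerate}
\item[(a)] The points $x_1,\dots,x_i$ are low to one another and to all of $\cX$, and they are joined to all of $\cB$.
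\item[(b)] Each $b\in\cB$ has a set $E_b\subseteq\cX$ of points joined to it, of density at least $\omega$.
\item[(c)] For all $j\le i$ and $b\in\cB$, we have $h_{x_j,r}(t)\le h_{x_j,r}(y_j)$ whenever
\[
r\in E_b\cup\{x_{j+1},\dots,x_i\},\qquad t\in\{b\}\cup\bigl(Y\setminus\{y_1,\dots,y_j\}\bigr).
\]
\end{enumerate}
To begin, take $\omega=2\kappa$, let $E_b$ consist of all points of $\cX$ joined to $b$, and retain those $b$ that satisfy (b). They form at least a $\kappa$ fraction of $\cB$.

To \emph{test} a set $N\subseteq\cX$ with $|N|\ge\lambda|\cX|/2$ means the following. If $E_b$ has density at least $\omega-\eta$ in $N$ for at least half of the $b\in\cB$, retain these $b$ and continue the round. Otherwise, retain the other $b$, remove $N$ from $\cX$ and from each $E_b$, increase $\omega$ by $\eta\lambda/6$, and end the round. By Lemma~\ref{Linc}, this second outcome preserves (a)--(c) and retains at least an $\eta\lambda/6$ fraction of $\cX$.

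A round has four parts.
\begin{enumerate}
\item[(i)] The low pairs in $\cX$ form a graph with at least $\lambda|\cX|^2/2$ edges. Repeatedly deleting vertices of small degree leaves a nonempty set $\cX^\circ$, inside which every point has at least $\lambda|\cX|/2$ low neighbors. Test $\cX^\circ$.

\item[(ii)] Fix any $y^*\in Y\setminus\{y_1,\dots,y_i\}$. For each $b$, list $E_b\cap\cX^\circ$ in nondecreasing order of $d(b,\cdot)-d(y^*,\cdot)$. The list has at least $(\omega-\eta)|\cX^\circ|\ge\eta\lambda|\cX|/2$ entries. By averaging, some point $p$ is among the first $\lceil\eta\lambda|\cX|/2\rceil$ entries for at least an $\eta\lambda/2$ fraction of the $b$. Retain these $b$.

\item[(iii)] Let $N$ be the set of low neighbors of $p$ in $\cX^\circ$, and test $N$. If the round continues, replace $E_b$ by the set of its points that lie in $N$ and follow $p$ in the list of $b$. Fewer than $\eta|N|$ entries precede $p$, so $E_b$ now has density at least $\omega-2\eta$ in $N$. The ordering of the list gives
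\begin{equation}\label{Eforce}
h_{p,r}(b)\le h_{p,r}(y^*)\qquad\text{for all }r\in E_b.
\end{equation}

\item[(iv)] Label each $r\in N$ by a point of $Y\setminus\{y_1,\dots,y_i\}$ at which $h_{p,r}$ is largest. The label classes of size less than $\eta|N|/(2k)$ contain at most $\eta|N|$ points in total. So for each $b$, there is a class of size at least $\eta|N|/(2k)$ in which $E_b$ has density at least $\omega-3\eta$. One class works for at least a $1/(2k)$ fraction of the $b$. Retain these $b$, and restrict $\cX$ and each $E_b$ to that class. Set $x_{i+1}:=p$, let $y_{i+1}$ be the label of the class, and decrease $\omega$ by $3\eta$.
\end{enumerate}
Since $p$ belonged to $E_b$ for every retained $b$, property (a) and the old instances of (c) persist. The new instances of (c) follow from \eqref{Eforce} and the choice of $y_{i+1}$. Over $2k$ selections, the total decrease in $\omega$ is $6k\eta=\kappa$. Again there are $O(k)$ rounds.

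\smallskip\noindent\textit{Step 4: the embedding.}
Choose pairwise low points $b_1,\dots,b_{2k}$ in the final $\cB$, by repeatedly passing to a low neighborhood of relative size at least $\lambda$. Consider the points
\[
y_1,\dots,y_k,\qquad x_1,\dots,x_{2k},\qquad b_1,\dots,b_{2k}.
\]
Pairs within a group are low, pairs between groups are high, and every triple $(y,x,b)$ satisfies \eqref{Echain}. In particular, these $5k$ points are distinct. We use three families of coordinates.
\begin{itemize}
\item For $j\le k$, property (c) gives a hook that attaches $y_{j+1},\dots,y_k$ and all $b_l$ to $x_j$, and attaches $x_{j+1},\dots,x_{2k}$ to $y_j$. These hooks cover all pairs $\{x_i,y_l\}$, and all $\{x_j,b_l\}$ with $j\le k$.
\item For $j\le2k$, take centers $x_j,b_j$ with offsets $-\beta$. A center then wins $t$ if it minimizes $w(\cdot,t)$. So $x_j$ wins the other $x_l$, and $b_j$ wins the other $b_l$. By \eqref{Echain}, $b_j$ also wins every $y_l$.
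\item For $j\le k$, take centers $y_j,x_{k+j}$ with offsets $-\beta$. Then $y_j$ wins the other $y_l$. By \eqref{Echain}, $x_{k+j}$ wins every $b_l$.
\end{itemize}
These $4k$ coordinates cover every pair.
\end{proof}

\section{Combinatorics: saving coordinates along a steerable sequence}\label{S4}

In this section we run the procedure of Definition~\ref{Dsteer}. The words ``before'' and ``after'', and the symbol $<$, refer to the order in which points are chosen.

The plan is as follows. We find many small configurations, called seeds, each of which saves six coordinates. A seed leaves a few pairs with each later point $z$ uncovered, but gives some freedom in choosing which ones. Hooks increase this freedom, until each uncovered pair can be moved to any point of a large random set. Optimal transport then lets one coordinate cover such pairs for many points $z$ at once.

\subsection{Seeds}

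By \cite{PSZ}, we may fix an integer $\tau$ with $\alpha(\tau)\ge6$. Note that $\tau\ge6$.

\begin{lemma}\label{Lseed}
For every $N$ there exists $N'$ with the following property. Starting at any stage, within $N'$ further steps one can find a set $S$ of at most $5\tau$ new points, distinct points $u_1,v_1,\dots,u_\tau,v_\tau\in S$, and a set $W$ of $N$ points after $S$, such that:
\begin{enumerate}
\item[(S1)] Suppose that $e(z,i)\in\{u_i,v_i\}$ is specified for every $z$ after $S$ and every $i\le\tau$. Then $|S|-6$ coordinates cover all pairs in $S$, and all pairs $\{x,z\}$ with $x\in S$ and $z$ after $S$, except possibly the pairs $\{e(z,i),z\}$.
\item[(S2)] For all $a\in W$ and all $i,j$, we have $v_i\in G_a$ and $u_j\prec_a v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $2\tau$ points, and then a long run of further points with $\mu$ uniform on those $2\tau$. By pigeonhole, there are a set $V$ of $\tau$ of the initial points and a long subsequence $W_0$ of the run, such that $V\subseteq G_a$ for all $a\in W_0$ and the orders $\prec_a$ agree on $V$. By Ramsey's theorem, we may also assume that each of the following statements holds either for all $a<a'<a''$ in $W_0$, or for none:
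\[
\text{(P)}\quad a\prec_{a'}v\ \text{ for every }v\in V,\qquad\qquad\text{(Q)}\quad a\prec_{a''}a'.
\]
Here (P) is a statement about pairs. The length of the run needed depends only on $N$ and $\tau$.

If (P) fails, then $a\in G_{a'}$ for all $a<a'$ in $W_0$, because $G_{a'}$ is upward closed. If (Q) fails too, replace $V$ by the first $\tau$ points of $W_0$, and $W_0$ by its remaining points. The properties of $V$ are preserved, and (P) now holds. This leaves two cases.

\smallskip\noindent\textit{Case 1: \textup{(P)} holds.}
List $V$ as $v_1\succ\dots\succ v_\tau$ in the common order. Let $u_1<\dots<u_\tau$ be the first $\tau$ points of $W_0$, let $W$ consist of the next $N$, and put $S:=V\cup\{u_1,\dots,u_\tau\}$. Then (S2) holds.

Cover the pairs in $V$ by $\tau-6$ coordinates. For each $i$, take the hook with $p=u_i$, $q=v_i$, and
\begin{align*}
T&=\{v_{i+1},\dots,v_\tau\}\cup\{u_1,\dots,u_{i-1}\}\cup\{z:e(z,i)=v_i\},\\
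F&=\{u_{i+1},\dots,u_\tau\}\cup\{z:e(z,i)=u_i\}.
\end{align*}
Condition \eqref{Ehook} follows from (O) if $t<u_i$, and from (G) if $t>u_i$. These $2\tau-6$ coordinates establish (S1).

\smallskip\noindent\textit{Case 2: \textup{(Q)} holds, and $a\in G_{a'}$ for all $a<a'$ in $W_0$.}
Fix $q<p$ in $W_0$. Call the points of $W_0$ before $q$ \emph{early}, and all points after $p$ \emph{late}. For $r\ne t$, the inequality in \eqref{Ehook} holds in each of these situations:
\begin{itemize}
\item both are late, by (G);
\item $r$ is late and $t$ is early, by (Q) and (O);
\item both are early, by \eqref{Efour} applied to the pair $r,t$ and the subsequent points $p,q$.
\end{itemize}
So two kinds of hooks are available at $(q,p)$. A hook of \emph{type I} attaches all late points to $q$, and distributes the early points between $q$ and $p$ as we please. A hook of \emph{type II} attaches all early points to $p$, and distributes the late points as we please.

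Let $S$ consist of the first $5\tau$ points of $W_0$, named in order
\[
a_1,u_1,b_1,\ \dots,\ a_\tau,u_\tau,b_\tau,\quad c_1,v_1,\ \dots,\ c_\tau,v_\tau,
\]
and let $W$ consist of the next $N$. Then (S2) holds. For each $i$, take four hooks.
\begin{itemize}
\item At each of $(q,p)=(a_i,u_i)$ and $(c_i,v_i)$, take a hook of type I that attaches every early $b_j$ to $q$ and every early $u_j$ to $p$.
\item At $(u_i,b_i)$, take a hook of type II that attaches the late points $a_l$ and $c_l$ to $u_i$, and all other late points to $b_i$.
\item At $(u_i,v_i)$, take a hook of type II that attaches the points $z$ with $e(z,i)=v_i$ to $u_i$, and all other late points to $v_i$.
\end{itemize}

Consider a pair $x<z$, with $x\in S$ and with $z$ in $S$ or after $S$. If $x=a_j$ or $c_j$, the pair is covered by the hook of type I at $x$. If $x=v_j$, it is covered unless $e(z,j)=v_j$. The pair $\{u_j,b_j\}$ is covered by its own hook. It remains to treat $x\in\{u_j,b_j\}$ and $z>b_j$.

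If $z=b_i$, the hook at $(u_i,b_i)$ covers the pair. If $z$ is any other point of $S$, then the hook at $(u_j,b_j)$ covers one of $\{u_j,z\}$ and $\{b_j,z\}$, and the hook of type I at $z$ covers the other. If $z$ is after $S$, then $\{b_j,z\}$ is covered, and so is $\{u_j,z\}$ unless $e(z,j)=u_j$. We have used $4\tau\le|S|-6$ coordinates.
\end{proof}

\subsection{Servers}

The next lemma shows that, for the price of one extra coordinate, the coordinates belonging to a set $A$ can also cover many pairs that avoid $A$.

\begin{lemma}\label{Lserve}
Let $Q$, $A$, $Z$ be sets of chosen points, with $A$ after $Q$ and $Z$ after $A$. Let $\rho\ge1$ be an integer. Suppose $|Z|\le\rho|A|$, $|Q|\ge8\rho$, and $|G_a\cap Q|\ge|Q|/2$ for every $a\in A$. Then there are sets $C_z\subseteq Q$, $z\in Z$, each of size at least $|Q|/(8\rho)$, such that $|A|+1$ coordinates cover
\begin{itemize}
\item all pairs $\{a,r\}$ with $a\in A$ and $r>a$, and
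\item all pairs $\{q,z\}$ with $z\in Z$ and $q\in C_z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lcoord}(3) and (1), there is a map $\sigma:Z\to A$, with fibers of size at most $\rho$, such that one coordinate covers all pairs $\{\sigma(z),z\}$.

Fix $a\in A$. Apply Lemma~\ref{Lcoord}(3) again, to distribute $G_a\cap Q$ as evenly as possible among the centers $\{a\}\cup\sigma^{-1}(a)$. Each center receives at least $\lfloor|Q|/(4\rho)\rfloor\ge|Q|/(8\rho)$ points. Let $C_z$ be the set received by $z$.

Let $q_0\in G_a$ be a point received by $a$. For $z\in\sigma^{-1}(a)$, and for $r>a$ outside $\sigma^{-1}(a)$, property (G) gives
\[
h_{a,z}(r)\le h_{a,z}(q_0)\le\theta(z)-\theta(a).
\]
Thus $a$ wins $r$. The coordinate with these centers therefore covers all the remaining pairs $\{a,r\}$, as well as the pairs $\{q,z\}$ with $z\in\sigma^{-1}(a)$ and $q\in C_z$.
\end{proof}

\subsection{Combining the seeds}

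\begin{proof}[Proof of Theorem~\ref{TC}]
We show that for each $H\ge1$, within $O(2^HH^3)$ steps one can find a set $Y$ with $\alpha(Y)\ge2^H$. This suffices, by \eqref{Emono} and since $\alpha(X)\ge1$ always holds.

Fix a large integer $K\ge\max(768,5\tau)$, depending only on $\tau$. For $j\ge0$, put
\[
N_j:=K2^j(j+1)^2,\qquad t_j:=6K2^j(j+1)^3,\qquad\rho_j:=96(j+1).
\]
Then $t_{j+1}\le\rho_jN_j$ and $N_j\ge8\rho_j$.

\smallskip\noindent\textit{Step 1: choosing the points.}
Take a complete binary tree of height $H$, with its leaves at level $0$. Process its nodes in post-order: first the left subtree, then the right subtree, then the node itself. The root receives no points. Every other node, at level $j$ say, receives one, two, or three \emph{pools} of $N_j$ points each, as follows.

At a leaf, apply Lemma~\ref{Lseed} with $N=3K$. Keep the seed $S$. Call the first $2K$ points of $W$ \emph{partners}, and let the last $K=N_0$ points be the only pool of the leaf.

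At a node of level $j\ge1$, the two children have at most six pools in all, of equal size. We \emph{assign} each of these to a new pool. While $l\ge1$ of them are unassigned, choose $64N_j$ points with $\mu$ uniform on the union of those $l$ pools. For each new point $p$, we have $\mu(G_p)\ge1/2$, so
\begin{equation}\label{Equarter}
|G_p\cap Q|\ge|Q|/4
\end{equation}
for more than $l/3$ of the unassigned pools $Q$. By pigeonhole, the collection of such $Q$ is the same for some $N_j$ of the new points. These points form a new pool, and we assign to it all pools in that collection. Since $l$ drops to at most $3$, then at most $1$, then $0$, at most three new pools are created.

Once all pools of a node at level $j$ have been formed, choose for each of them a set of $N_j$ \emph{servers}, with $\mu$ uniform on that pool. This is done at leaves too.

Let $Y$ consist of all seeds, partners, pools, and servers. From now on, ignore all other chosen points. Let $Y_\nu\subseteq Y$ consist of the points of a node $\nu$ and its descendants; this is an interval of $Y$. A node at level $i$ contributes at most $6N_i$ points, so at level $j$,
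\[
|Y_\nu|\le\sum_{i=0}^j2^{j-i}\cdot6N_i\le t_j.
\]
Similarly, a node at level $i$ uses $O(N_i)$ steps, so the total number of steps is $O(2^HH^3)$.

For a non-root node $\nu$ at level $j$, with parent $\nu'$, let $Z_\nu$ be the set of points of $Y_{\nu'}$ after $Y_\nu$. Then $|Z_\nu|\le t_{j+1}\le\rho_jN_j$. Apply Lemma~\ref{Lserve} to each pool $Q$ of $\nu$, its servers, and $Z_\nu$. We obtain sets $C_z(Q)\subseteq Q$ for $z\in Z_\nu$.

\smallskip\noindent\textit{Step 2: a random forest.}
A \emph{color} is a pair consisting of a leaf and an index $i\le\tau$. It \emph{passes through} the pool of that leaf, then through the pool to which that pool is assigned, and so on up the tree. A pool $Q$ of a node $\nu$ at level $j$ has between $1$ and $\tau2^j$ colors passing through it.

We claim that the points of $Q$ can be colored with these colors so that each color occurs in each of the following sets:
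\begin{itemize}
\item $C_z(Q)$, for $z\in Z_\nu$;
\item $G_p\cap Q$, for $p$ in the pool to which $Q$ is assigned, if there is one.
\end{itemize}
There are at most $2t_{j+1}$ such sets. By Lemma~\ref{Lserve} and \eqref{Equarter}, each has at least $N_j/(8\rho_j)$ points. So an independent uniform coloring fails with probability at most
\[
2t_{j+1}\cdot\tau2^j\exp\Bigl(-\frac{N_j}{8\rho_j\tau2^j}\Bigr)
=24K\tau\,4^j(j+2)^3\exp\Bigl(-\frac{K(j+1)}{768\,\tau}\Bigr).
\]
For $K$ large enough, this is less than $1$ for all $j\ge0$, proving the claim. Fix such a coloring of every pool.

Give each pool point $p$ a \emph{predecessor} $p^-\in G_p$. If $p$ belongs to a leaf and its color has index $i$, let $p^-$ be the point $v_i$ of the seed of that leaf; it lies in $G_p$ by (S2). Otherwise, let $p^-$ be a point of $G_p$ with the same color as $p$, in the pool one level lower through which this color passes. Such a point exists by the claim.

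\smallskip\noindent\textit{Step 3: routes.}
Let $(\xi,i)$ be a color, and let $z\in Y$ be after $Y_\xi$. There is a unique non-root node $\nu$, equal to $\xi$ or an ancestor of it, with $z\in Z_\nu$. Let $Q$ be the pool of $\nu$ through which the color passes, and choose $p\in C_z(Q)$ of this color. The \emph{route} of $z$ for this color is the sequence
\[
p,\ p^-,\ (p^-)^-,\ \dots,\ v_i,
\]
which ends in the seed of $\xi$. All of its points are before $z$.

\smallskip\noindent\textit{Step 4: the coordinates.}
There are four families.

\emph{Servers.} Use the coordinates from Lemma~\ref{Lserve}. There is one for each server, and one extra for each pool.

\emph{Pools.} For each pool point $p$, take a hook on $p$ and $p^-$. It attaches a point $z>p$ to $p^-$ if $p$ lies on a route of $z$, and to $p$ otherwise. Condition \eqref{Ehook} holds by (G).

\emph{Partners.} A leaf has $2K$ partners, followed by $2K$ pool points and servers. By Lemma~\ref{Lcoord}, these two sets have a perfect matching that is covered by one extra coordinate. If a partner $a$ is matched to $z$, take centers $a,z$ with
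\[
\theta(a)=0,\qquad\theta(z)=\min_i h_{a,z}(v_i).
\]
Then $z$ wins every $v_i$. By (S2) and (O), $a$ wins every $u_i$. By (S2) and (G), $a$ wins every $r>a$ other than $z$.

\emph{Seeds.} Use (S1), with $e(z,i)=u_i$ if $z$ is a partner of the same leaf, and $e(z,i)=v_i$ otherwise.

We check that every pair $x<z$ in $Y$ is covered. This has been shown if $x$ is a server or a partner.

Suppose $x$ is a pool point. If $x$ lies on no route of $z$, then the hook of $x$ covers the pair. If $x$ is the first point of a route of $z$, then $x\in C_z(Q)$ for its pool $Q$, and a server coordinate covers the pair. Otherwise $x=p^-$ for some $p$ on a route of $z$, and the hook of $p$ covers the pair.

Suppose $x$ lies in the seed of a leaf $\xi$. By (S1), we may assume that $x=e(z,i)$ for some $i$. If $z\in Y_\xi$, then a partner coordinate covers the pair. If $z$ is after $Y_\xi$, then $x=v_i=p^-$, where $p$ is the last pool point on the route of $z$ for $(\xi,i)$. The hook of $p$ covers the pair.

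Finally, we count. Each partner, pool point, and server accounts for one coordinate, and the seeds save $6\cdot2^H$ coordinates in all. There are two extra coordinates at each leaf, and at most three at each of the fewer than $2^H$ other nodes. Hence
\[
\alpha(Y)\ge6\cdot2^H-5\cdot2^H=2^H.\qedhere
\]
\end{proof}

\section{Linear programming: the dichotomy and the main theorem}\label{S5}

Every step of a steerable sequence imposes inequalities on pairs of points that have not yet been chosen. The key to Theorem~\ref{TD} is that a single potential can enforce all of these inequalities at once.

\begin{proof}[Proof of Theorem~\ref{TD}]
Suppose $\alpha(X)<s$, and put $\Lambda:=s^{C_1s}$. In this proof, ``cluster'' means $\Lambda$-cluster. The procedure maintains a set $R$ of unchosen points, from which all further points will be taken, and a potential $\beta$ on $R$. They satisfy:
\begin{enumerate}
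\item[(a)] $R$ contains no cluster for $\beta$.
\item[(b)] Properties (G) and (O) hold when all points of $R$ are counted as later points, except possibly for instances of (G) in which $\{z,r\}$ is a $\beta$-low pair in $R$.
\end{enumerate}
Initially, take $R=X$ and $\beta=0$, so that no pair is low. We now describe a step, given a measure $\mu$ and assuming $|R|\ge1000\Lambda$.

By (a), the set $R$ is not a cluster. So it has a subset $U$, of size $M\ge|R|/\Lambda\ge1000$, with fewer than $\lambda M^2$ ordered $\beta$-low pairs. Consider weights $\pi(x,y)\in[0,1]$ on the unordered pairs of distinct points of $U$, subject to
\[
\sum_{y\ne x}\pi(x,y)=M/100\qquad\text{for all }x\in U.
\]
Constant weights show that this system is feasible. Choose $\pi$ to minimize $\sum\pi(x,y)d(x,y)$. By linear programming duality, there is a potential $\beta'$ on $U$ with
\begin{equation}\label{Edual}
\begin{aligned}
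d(x,y)<\beta'(x)+\beta'(y)\quad&\Longrightarrow\quad\pi(x,y)=1,\\
\pi(x,y)>0\quad&\Longrightarrow\quad d(x,y)\le\beta'(x)+\beta'(y).
\end{aligned}
\end{equation}
In particular, every point has at most $M/100$ neighbors that are $\beta'$-low.

Take a maximal family of disjoint clusters for $\beta'$ in $U$, and let $V$ be its union. We claim that $|V|<M/10$. If not, two independent uniform points of $V$ are equal or $\beta'$-low with probability at most $(M/100+1)/|V|\le0.11$. So more than half of the triples in $V^3$ have three $\beta'$-high pairs. The same is then true in some product of three clusters from the family. Theorem~\ref{TB} and \eqref{Emono} give $\alpha(X)\ge s$, a contradiction. This proves the claim. By maximality, $U\setminus V$ contains no cluster for $\beta'$.

Let $E$ be the set of ordered pairs $(a,z)$ in $U\setminus V$ that are $\beta$-high and have $\pi(a,z)>0$. The ordered pairs in $U$ have total weight $0.01M^2$. Those meeting $V$ have weight at most $0.002M^2$, and the $\beta$-low ones have weight at most $0.001M^2$. Hence $|E|\ge0.007M^2$.

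For $(a,z)\in E$, let $G(a,z)$ be the set of previously chosen points $q$ with
\begin{equation}\label{EG}
h_{a,z}(q)\ge\beta'(a)-\beta'(z).
\end{equation}
Both sides change sign when $a$ and $z$ are exchanged. So every previously chosen point lies in $G(a,z)\cup G(z,a)$. Since $E$ is symmetric, at least half of its pairs satisfy $\mu(G(a,z))\ge1/2$. (At the first step, no condition is needed.) Choose a point $a$ that has at least $M/300$ such points $z$.

For each of these $z$, record:
\begin{itemize}
\item a linear order on the previously chosen points, along which $h_{a,z}$ is nondecreasing;
\item the set $G(a,z)$, which is upward closed in this order;
\item whether $\beta(z)\ge\beta'(z)$.
\end{itemize}
There are at most $2\,s!$ possible records. Let $R'$ be a largest set of points $z$ with a common record, and return $a$ with the recorded order $\prec_a$ and set $G_a$. Replace $R$ by $R'$, and $\beta$ by $\max(\beta,\beta')$.

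On $R'$, the new potential equals either the old $\beta$ everywhere or $\beta'$ everywhere, so (a) persists. The old instances of (b) persist as well: each pair $\{a,z\}$ with $z\in R'$ was high for the old potential, and the potential has not decreased. Property (O) for $a$ holds by construction. To check (G) for $a$, let $q\in G_a$, and let $z,r\in R'$ be high for the new potential. Then $d(z,r)\ge\beta'(z)+\beta'(r)$, while $d(a,r)\le\beta'(a)+\beta'(r)$ by \eqref{Edual}. Using \eqref{EG}, we obtain
\[
h_{a,z}(r)\le\beta'(a)-\beta'(z)\le h_{a,z}(q).
\]

Each step divides $|R|$ by at most $600\,\Lambda\,s!$. So all $s$ steps are possible when
\[
|X|\ge1000\,\Lambda\,(600\,\Lambda\,s!)^s,
\]
and this holds if $C_2$ is large enough. Property (b) then gives (G) and (O) for the chosen sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Since $\alpha(n)\ge1$, we may assume that $n$ is large. Let $s$ be the largest integer with $s^{C_2s^2}\le n$. Then $s$ is of order $\sqrt{\log n/\log\log n}$. By Theorems~\ref{TC} and~\ref{TD}, every metric space $X$ with $n$ points satisfies
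\[
\alpha(X)\ge\min\Bigl\{s,\ \frac{cs}{(\log s)^3}\Bigr\}\ge c'\,\frac{\sqrt{\log n}}{(\log\log n)^{7/2}}
\]
for an absolute constant $c'>0$.
\end{proof}

We close with the remaining gap. Theorems~\ref{TB} and~\ref{TC} lose only constant or logarithmic factors in the number of points they use. The square root in Theorem~\ref{TA} comes from Theorem~\ref{TD}, where each of the $s$ steps costs a factor $s^{O(s)}$. That cost is paid twice: once to find the set $U$, and once to make the record of $z$ constant. Whether $\alpha(n)=\Theta(\log n)$, as in the graph covering problem, remains open.

\end{document}
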